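# The chance that a random 2-linear Boolean system is solvable, at every density and every bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach to each edge $\{i,j\}$ of $G(n,p)$ or $G(n,m)$ an equation $x_i+x_j=b_{ij}\pmod 2$, where the $b_{ij}$ are independent and equal $1$ with a fixed probability $\hat p\in(0,1]$. Pittel and Yeum studied the solvability probability for $\hat p\in\{1/2,1\}$ and average degree $1+o(n^{-1/4})$, and conjectured a formula for other $\hat p$. We determine this probability up to a factor $1+o(1)$ for every $\hat p$, every $p=p(n)$ and every $m=m(n)$. This proves their conjecture and corrects their formula on the supercritical side of the window. For $\hat p<1/2$ there is a second phase transition, with a window of width $n^{-1/2}$ in the average degree. For $\hat p=1$ we obtain the asymptotic number of bipartite graphs with $n$ vertices and $m$ edges, for all $m$.

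## 1. Introduction

A graph $G$ on $[n]$, with a bit $b_{ij}$ on each edge, defines the system
$$x_i+x_j=b_{ij}\pmod 2,\qquad \{i,j\}\in E(G).\tag{1.1}$$
If the system is solvable, it has $2^{\kappa(G)}$ solutions, where $\kappa(G)$ is the number of components. We take $G$ to be $G(n,p)$ or $G(n,m)$, and the bits to be independent with $\Pr(b_{ij}=1)=\hat p$. Throughout, $\hat p\in(0,1]$ is fixed. Let $S_n$ be the number of solutions, and write $\mathsf P(n,p)$ and $\mathsf Q(n,m)$ for $\Pr(S_n>0)$ in the two models. For $\hat p=1$ these are the probabilities that the graph is bipartite.

For average degree bounded away from $1$ and below it, the limit of this probability is known; see Kolchin [13] and Pittel and Yeum [18]. The critical window, where the average degree is $1+\lambda n^{-1/3}$, was studied by Daudé and Ravelomanana [8] and in [18]. The main theorem of [18] concerns $|\lambda|=o(n^{1/12})$. It gives the asymptotics $c(\lambda)n^{-1/12}$ for $\hat p=1/2$, and a multiple of this for $\hat p=1$, the latter only as an upper bound when $\lambda\to\infty$. It is conjectured there that changing the bias from $1/2$ to $\hat p$ multiplies the critical probability by
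$$(2\hat p)^{-1/4}\exp\bigl(\tfrac18-\tfrac12(1-\hat p)^2\bigr).\tag{1.2}$$
De Panafieu and Ravelomanana [17] proved a general theorem on weighted multigraphs. It contains the multigraph analogues of these subcritical and critical statements, for $|\lambda|\le n^{1/12}$.

Less is known above the window. For $\hat p=1/2$, $\mathsf P(n,p)$ is an explicit multiple of the random-cluster partition function of $K_n$ with cluster weight $1/2$. Bollobás, Grimmett and Janson [3] found its exponential rate, and Luczak and Łuczak [14] analysed that model near its critical point. Monasson [15] predicted the rate for a fixed number of equations by the replica method. Recently Andreis and Veshaj [1] counted connected bipartite and multitype graphs of linear excess up to a factor $e^{o(n)}$. Our aim is an asymptotic equivalent at all densities.

We first introduce the quantities in the answer. Put
$$\rho=1-2\hat p\in[-1,1),\qquad \gamma=np=1+\lambda n^{-1/3}.$$
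For $u>1$, let $v\ge0$ be the largest root of the first equation below, and let $\tau\in(0,1)$ solve the second:
$$v=\rho u\tanh v,\qquad \tau e^{-\tau}=\frac{ue^{-u}}{\cosh v},\qquad \gamma=2u-\tau.\tag{1.3}$$
As $u$ increases, $v$ does not decrease and $\tau$ decreases. So the third equation determines $u,v,\tau$ as functions of $\gamma>1$. For $\gamma\le1$ set $u=\tau=\gamma$ and $v=0$.

If $\rho>0$, let $\gamma_*$ be the value of $\gamma$ at $u=1/\rho$; otherwise let $\gamma_*=\infty$. Then $v>0$ exactly when $\gamma>\gamma_*$. With $\mu=\tanh v$, define
$$\begin{aligned}
\nu&=\frac{u^2(1+\rho\mu^2)-\tau^2/2}{\gamma},\qquad \phi=\ln\frac\gamma\tau+\tau-\frac\gamma2-\nu,\\
\psi&=\tfrac14\bigl[(1-\rho)\gamma-\gamma^2+(3-\rho^2)\gamma\nu-\rho(1-\rho^2)u^2\mu^2\bigr].
\end{aligned}\tag{1.4}$$
For $\gamma\le1$ this gives $\nu=\gamma/2$ and $\phi=0$. Let $\phi_0$ be the function $\phi$ for $\rho=0$; it coincides with $\phi$ for $\gamma\le\gamma_*$. For $\gamma>1$, put $\chi=u\tau/(\gamma-u\tau)$, $\Delta=1-\rho u(1-\mu^2)$, and
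$$K=\frac{(1-\tau)^{3/4}(1-\rho\tau)^{1/4}}{2(1-u\tau/\gamma)^{1/2}},\qquad
W=\begin{cases}\Delta^{-1/2},&\gamma<\gamma_*,\\ 2(\Delta+\rho\chi\mu^2)^{-1/2},&\gamma>\gamma_*.\end{cases}\tag{1.5}$$

Finally, let $H(\zeta)=\mathrm{Bi}(\zeta)+i\,\mathrm{Ai}(\zeta)=2e^{i\pi/6}\mathrm{Ai}(e^{2\pi i/3}\zeta)$. The zeros of $\mathrm{Ai}$ are negative, so $H$ has no zeros in $\operatorname{Im}\zeta\le0$. Let $\sqrt H$ be the branch on that half-plane with $\operatorname{Re}\sqrt{H(0)}>0$, and set
$$F(\lambda)=\frac{e^{-\lambda^3/6}}{\sqrt2\,\pi^{1/4}}\int_0^\infty\Bigl\{e^{\lambda t/2}\operatorname{Im}\sqrt{H(t)}+\operatorname{Re}\bigl[e^{-i\lambda t/2}\sqrt{H(-it)}\bigr]\Bigr\}\,dt.\tag{1.6}$$

**Theorem 1.1.** *Let $\hat p\in(0,1]$.*

**(i)** *If $\lambda\to-\infty$, then $\displaystyle \mathsf P(n,p)\sim\Bigl(\frac{1-\gamma}{1-\rho\gamma}\Bigr)^{1/4}e^{\psi(\gamma)}$.*

**(ii)** *If $\lambda=O(1)$, then $\mathsf P(n,p)\sim(2\hat p)^{-1/4}e^{\hat p-\hat p^2/2}F(\lambda)\,n^{-1/12}$, and $F>0$.*

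**(iii)** *If $\lambda\to\infty$, $\gamma=O(\ln^2n)$ and $\sqrt n\,|\gamma-\gamma_*|\to\infty$, then*
$$\mathsf P(n,p)\sim K\,W\,e^{n\phi(\gamma)+\psi(\gamma)}.$$

**(iv)** *If $\hat p<1/2$ and $\gamma=\gamma_*(1+\theta n^{-1/2})$ with $\theta=O(1)$, then*
$$\mathsf P(n,p)\sim\frac{K\,n^{1/4}}{\sqrt{\pi\rho\gamma_*}}\,e^{n\phi_0(\gamma)+\psi(\gamma_*)}\int_{-\infty}^\infty e^{a_*\theta x^2-b_*x^4}dx,$$
*where $K$, $a_*=\dfrac{u(1-\tau)}{\gamma-u\tau}$ and $b_*=\dfrac{3\chi+2u}{12\gamma}$ are evaluated at $\gamma_*$.*

**(v)** *If $\gamma\ge\ln^2n$, then*
$$\mathsf P(n,p)\sim\tfrac12\mathbf ES_n=\tfrac12\sum_k\binom nk(1-p\hat p)^{\binom n2-k(n-k)}(1-p+p\hat p)^{k(n-k)}.$$

For $G(n,m)$, let $\mathrm{bin}(m,p)$ be the probability that $G(n,p)$ has $m$ edges. We shall see that $\nu$ increases strictly from $0$ to $\infty$. Put $s^2=\gamma\nu'(\gamma)$. Explicitly, $s^2=\gamma/2$ for $\gamma\le1$, and for $\gamma>1$, $\gamma\ne\gamma_*$,
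$$s^2=1-\nu+\gamma\Bigl(\frac2\eta+\frac\tau{1-\tau}\Bigr)^{-1},\qquad \eta=1-\frac1u+\frac{\rho\mu^2}{\Delta}.\tag{1.7}$$

**Theorem 1.2.** *Let $\hat p\in(0,1]$ and $m\to\infty$.*

**(i)** *Suppose that $m=O(n\ln^2n)$ and, if $\hat p<1/2$, that $|m-n\nu(\gamma_*)|/\sqrt n\to\infty$. Define $p=\gamma/n$ by $\nu(\gamma)=m/n$. Then*
$$\mathsf Q(n,m)\sim\frac{\mathsf P(n,p)}{s\sqrt{2\pi n}\;\mathrm{bin}(m,p)}.\tag{1.8}$$

**(ii)** *Suppose that $\hat p<1/2$ and $m=n\nu(\gamma_*)+\theta\sqrt n$ with $\theta=O(1)$. Then (1.8) holds with $p=\gamma_*/n$ and $s=s(\gamma_*-)$, after its right side is multiplied by*
$$\int_{-\infty}^\infty \exp\Bigl(-b_*x^4-\frac{(\theta-a_*x^2)^2}{2s^2}\Bigr)dx\Big/\int_{-\infty}^\infty e^{-b_*x^4}dx.$$

**(iii)** *If $m\ge n\ln^2n$, then*
$$\mathsf Q(n,m)\sim\tfrac12\mathbf ES_n=\tfrac12\binom{\binom n2}{m}^{-1}\sum_k\binom nk[z^m]\,\bigl(1+(1-\hat p)z\bigr)^{\binom n2-k(n-k)}(1+\hat pz)^{k(n-k)}.$$

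Every sequence $p(n)$ or $m(n)$ has a subsequence of one of these types, apart from bounded $m$, where $\mathsf Q\to1$. In the dense cases the two sides may both be zero when $\hat p=1$.

**Notes.** 1. Below $\gamma_*$ the functions $\nu,\phi,s$ do not depend on $\hat p$. Hence the conjecture (1.2) holds in both models whenever the average degree tends to $1$, at any speed. Comparison with [18] at $\hat p=1/2$ gives $c(\lambda)=e^{3/8}F(\lambda)$ for fixed $\lambda$.

2. For $\gamma=1+\varepsilon$ with $\varepsilon\downarrow0$ we have $u-1\sim1-\tau\sim\varepsilon/3$ and $\phi=-4\varepsilon^3/27+O(\varepsilon^4)$. So for $\lambda\to\infty$, $\lambda=o(n^{1/12})$,
$$\mathsf P(n,p)\sim(2\hat p)^{-1/4}e^{\hat p-\hat p^2/2}\,\frac{\lambda^{1/4}}{2\cdot3^{3/4}}\,e^{-4\lambda^3/27}\,n^{-1/12}.\tag{1.9}$$
The arXiv version of [18] has $10/81$ in place of $4/27$, and $4\cdot3^{3/4}$ in place of $2\cdot3^{3/4}$. The difference comes from its equations (2.3.32)–(2.3.33). In the notation used there, the exponent being maximised has value $-4\mu^3/27$ and second derivative $-27/(4\mu^3)$ at its maximum, and with these values that computation agrees with (1.9). The constant $4/27$ also agrees with the prediction in [15].

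3. If $2m/n=1+\varepsilon$ with $\varepsilon\ge 0$ and $n\varepsilon^4\to x$, then $\mathsf Q(n,m)/\mathsf P(n,2m/n^2)\to e^{-16x/81}$; see Section 3. So the range $\lambda=o(n^{1/12})$ of [18] is where the two models agree to first order.

4. As $\gamma\downarrow\gamma_*$ we have $\mu^2/\Delta\to3/2$. So by (1.7) and (2.3.7) below, $\phi''$ jumps at $\gamma_*$. For example, $\gamma_*\approx3.594$ when $\hat p=1/4$. The first equation in (1.3) is the Curie–Weiss equation, and the quartic integral is familiar from that model [10].

5. Theorem 1.1(i) extends a known formula, the dense cases are routine, and the rate $\phi_0$ follows from [3]. The main new content is Theorem 1.1(iii)–(iv) and Theorem 1.2(i)–(ii). We do not treat a bias that varies with $n$, and we do not estimate the $o(1)$ terms.

6. The generating function of the problem diverges, and [18] truncates it. We instead realise it as the asymptotic expansion of a Gaussian integral. Such integrals, and their Airy limits, were used for connected graphs by Flajolet, Salvy and Schaeffer [11] and for digraphs by Dovgal et al. [9]. Ours is built from the Laplace transform of the lognormal law, whose approximation by the tree function appears in [2]. The supercritical answer comes from the jump of this integral across the positive axis.

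Section 2 treats $G(n,p)$. Section 3 passes to $G(n,m)$ by a local limit theorem. Section 4 counts bipartite graphs. Two saddle-point lemmas are proved in the Appendix. The letter $c$ denotes positive constants that may depend on $\hat p$, and we pass to subsequences freely. Standard facts on Airy functions are taken from [16, Chapter 9].

## 2. Solvability probability: $G(n,p)$

Until Section 2.4 we assume $0<\gamma=O(\ln^2n)$.

### 2.1. An integral formula for $\mathsf P(n,p)$

Put $q=1-p$ and
$$\alpha=\ln\frac{1-p\hat p}{q},\quad \beta=\ln\frac{1-p(1-\hat p)}{q},\quad N=\frac2{\alpha+\beta},\quad r=\frac{\alpha-\beta}{\alpha+\beta},\quad g=\frac{2n}N.$$
Then $N\to\infty$, $-1\le r<1$, $r$ has the sign of $\rho$, and
$$g=\gamma+\frac{(3-\rho^2)\gamma^2}{4n}+O\Bigl(\frac{\gamma^3}{n^2}\Bigr),\qquad r=\rho-\frac{\rho(1-\rho^2)\gamma}{4n}+O\Bigl(\frac{\gamma^2}{n^2}\Bigr).\tag{2.1.1}$$
Let $\xi$ be standard normal, and let $X=\cosh(\xi\sqrt{r/N})$, which is a cosine when $r<0$. On $\{X>0\}$,
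$$N\ln X\le r^+\xi^2/2,\qquad r^+:=\max(r,0).\tag{2.1.2}$$
Define real numbers $a_0=1,a_1,\dots$ by the formal identity
$$\Bigl(\sum_ka_ky^k\Bigr)^2=\sum_k\frac{(Ny)^k}{k!}\,e^{k^2/2N}\,\mathbf EX^k.\tag{2.1.3}$$

**Lemma 2.1.1.** *We have*
$$\mathsf P(n,p)\sim\sqrt{2\pi n}\;a_n\exp\Bigl[n\Bigl(\ln g-1-\frac g2\Bigr)+\frac{(1-\rho)\gamma}4+\frac{(1-\rho^2)\gamma^2}8\Bigr].\tag{2.1.4}$$

**Proof of Lemma 2.1.1.** Give an equation the weight $p(1-\hat p)/q=e^\alpha-1$ if its right side is $0$, and $p\hat p/q=e^\beta-1$ otherwise. Weights of systems are products. Let $Z_k$ be the total weight of the solvable systems on $[k]$, so that $\mathsf P(n,p)=q^{\binom n2}Z_n$. Let $Z_k^*$ be the same sum with each system counted once per solution.

Each component contributes a factor $2$ to the number of solutions. By the exponential formula, as in [18] and [17], $\sum Z_k^*z^k/k!=(\sum Z_kz^k/k!)^2$. Summing first over the solution,
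$$Z_k^*=\sum_j\binom kje^{\alpha\left[\binom j2+\binom{k-j}2\right]+\beta j(k-j)}
=e^{-\alpha k/2+k^2/2N}\sum_j\binom kje^{r(2j-k)^2/2N}.$$
The last sum equals $2^k\,\mathbf EX^k$. Hence $Z_n=n!\,(2e^{-\alpha/2}/N)^na_n$. Stirling's formula and (2.1.1) give (2.1.4). ∎

For $0\le\arg y\le2\pi$ define
$$M(y)=\sqrt{\frac N{2\pi}}\int_{\operatorname{Im}t=\pi-\arg y}\exp\bigl[N(ye^t-t^2/2)\bigr]dt.\tag{2.1.5}$$
On the line of integration $ye^t\le0$. So, for fixed $N$, the function $M$ is bounded, analytic off $[0,\infty)$, and continuous up to each side of this cut. It satisfies $M(\bar y)=\overline{M(y)}$. Taylor's formula for $\exp(Nye^t)$ gives, for every $j$ and all $y$,
$$M(y)=\sum_{k\le j}\frac{(Ny)^k}{k!}e^{k^2/2N}+O_{j,N}(|y|^{j+1}).$$
Therefore
$$B(y):=\mathbf E\,M(Xy)$$
is analytic for $\operatorname{Im}y>0$, is continuous up to the real axis, and has the right side of (2.1.3) as its asymptotic expansion at $0$. On the real axis we always take limits from above.

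**Lemma 2.1.2.** *Suppose that $B$ has no zeros in $\mathcal D=\{|y|\le e^{-1},\ \operatorname{Im}y\ge0\}$. Let $A=\sqrt B$ with $A(0)=1$. For $0<R\le e^{-1}$,*
$$a_n=\frac1\pi\operatorname{Re}\int_0^\pi\frac{A(Re^{i\theta})}{(Re^{i\theta})^n}\,d\theta+\frac1\pi\int_{-R}^R\frac{\operatorname{Im}A(x)}{x^{n+1}}\,dx.\tag{2.1.6}$$

**Proof of Lemma 2.1.2.** The function $\bigl(A(y)-\sum_{k\le n}a_ky^k\bigr)y^{-n-1}$ is bounded near $0$. Its integral around the half-disc of radius $R$ therefore vanishes. Take imaginary parts, and use $\operatorname{Re}\int_0^\pi e^{ij\theta}d\theta=0$ for integers $j\neq0$. ∎

### 2.2. Generating functions

Let $T(y)$ be the tree function, $T=ye^T$, continued to the plane cut along $[e^{-1},\infty)$. By [5], it maps the closed upper half-plane onto
$$\{a+ib:\ 0\le b<\pi,\ a\le b\cot b\},$$
and $\arg y=\arg T-\operatorname{Im}T$. In particular $\operatorname{Re}T\le1$. Its only singularity in this half-plane is a square root at $e^{-1}$, so it is Hölder-$\frac12$ on bounded subsets.

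Put $U=T-T^2/2=\sum k^{k-2}y^k/k!$, so that $yU'=T$. For $|y|\le e^{-1}$ we have $|T|\le1$ and $|U|\le1/2$. Set
$$\sigma=(N/2)^{1/3},\qquad \omega=\sigma(1-T),\qquad J_0(y)=(\pi\sigma)^{1/2}e^{-2\omega^3/3}H(\omega^2).$$
Since $-\pi/2\le\arg\omega\le0$, the asymptotics of $\mathrm{Ai}$ give
$$J_0\sim(1-T)^{-1/2}\quad(\omega\to\infty),\qquad |J_0|\asymp(\sigma^{-1}+|1-T|)^{-1/2}.\tag{2.2.1}$$

**Lemma 2.2.1.** *Write $M=e^{NU}J$. Then $J=O(\sigma^{1/2})$ uniformly for $\operatorname{Im}y\ge0$, and $J\sim J_0$ uniformly for $\operatorname{Im}y\ge0$, $|y|\le1$.*

For $\ell\le-1$, let $\tau_\ell\le1\le u_\ell$ be the two roots of $\ln t-t=\ell$, and put
$$\Sigma(\ell)=U(e^\ell)=\tau_\ell-\tau_\ell^2/2,\qquad\Lambda(\ell)=u_\ell-u_\ell^2/2.$$
For $\ell>-1$ put $u_\ell=1$ and $\Lambda(\ell)=3/2+\ell$. Then $\Sigma'=\tau_\ell$ and $\Lambda'=u_\ell$, and for $\ell<-1$
$$\Sigma''=\frac{\tau_\ell}{1-\tau_\ell},\qquad\Lambda''=-\frac{u_\ell}{u_\ell-1}.$$
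So $\Sigma$ is convex, $\Lambda$ is concave and increasing, and on their domains
$$\Lambda(\ell)\le3/2+\ell\le\Sigma(\ell).\tag{2.2.2}$$

**Lemma 2.2.2.** *Let $I(x)=\operatorname{Im}M(x)$ for $x>0$. Uniformly in $\ell\in\mathbb R$,*
$$I(e^\ell)=O\bigl((\sigma^{-1}+u_\ell-1)^{-1/2}e^{N\Lambda(\ell)}\bigr).$$
*If $\sigma(u_\ell-1)\to\infty$, then $I(e^\ell)\sim\frac12(u_\ell-1)^{-1/2}e^{N\Lambda(\ell)}$.*

These two lemmas are proved in the Appendix. The next one verifies the hypothesis of Lemma 2.1.2.

**Lemma 2.2.3.** *Uniformly on $\mathcal D$, $B(y)\sim M(y)(1-rT)^{-1/2}$. Hence, for large $n$, $B$ has no zeros in $\mathcal D$, and*
$$A(y)\sim e^{NU/2}(1-rT)^{-1/4}(\pi\sigma)^{1/4}e^{-\omega^3/3}\sqrt{H(\omega^2)}.\tag{2.2.3}$$

**Proof of Lemma 2.2.3.** We first show that, for a constant $r_1<1$,
$$N\operatorname{Re}\,[U(Xy)-U(y)]\le r_1\xi^2/2.\tag{2.2.4}$$
For $X\ge0$, the difference $U(Xy)-U(y)$ equals $\int_1^XT(ty)\,dt/t$. If $r\ge0$, (2.2.4) follows from $\operatorname{Re}T\le1$ and (2.1.2).

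Let $r<0$. If $|z|\le e^{-1}$ and $\operatorname{Re}T(z)<0$, then $|T(z)|=|ze^{T(z)}|\le|z|$. So for $X\ge0$ the left side of (2.2.4) is at most $N(1-X)/e\le\xi^2/2e$. For $X<0$ we have $\xi^2\ge\pi^2N/4$, and the left side is at most $N\le(8/\pi^2)\xi^2/2$. This proves (2.2.4).

By Lemma 2.2.1, $|M(Xy)/M(y)|=O(\sigma^{1/2}e^{r_1\xi^2/2})$. So the event $|\xi|>\ln N$ contributes $o(1)$ to $B(y)/M(y)$.

If $|\xi|\le\ln N$, then $T(ty)-T(y)=O(N^{-1/2}\ln N)=o(\sigma^{-1})$ for $t$ between $1$ and $X$. Hence $J(Xy)\sim J(y)$, and
$$N[U(Xy)-U(y)]=rT\xi^2/2+o(1).$$
On $\mathcal D$ we have $-e^{-1}\le\operatorname{Re}T\le1$, so $\operatorname{Re}(rT)$ stays bounded away from $1$ and below it. Finally, $\mathbf Ee^{rT\xi^2/2}=(1-rT)^{-1/2}$. The branch in (2.2.3) is fixed by continuity from $y=0$. ∎

For real $x\in\mathcal D$ we have $\omega\ge0$, and $\mathrm{Ai}$, $\mathrm{Bi}$ are positive at $\omega^2$. So $\operatorname{Re}A(x)\asymp|A(x)|$, with asymptotic equality if $\omega\to\infty$. Moreover $\operatorname{Im}A=\operatorname{Im}B/(2\operatorname{Re}A)$. Since $M$ is real on the negative axis,
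$$\operatorname{Im}B(x)=\mathbf E[I(Xx);X>0]\quad(x>0),\qquad \operatorname{Im}B(x)=-\mathbf E[I(Xx);X<0]\quad(x<0).$$
Write (2.1.6) as $a_n=\Gamma+\Pi+\Pi^-$, the contributions of the arc, of $[0,R]$ and of $[-R,0]$. Put
$$\Psi(\ell,k)=\Lambda(\ell+k)-\tfrac12\Sigma(\ell)-\tfrac12g\ell.$$

**Proposition 2.2.4.** *We have*
$$\Pi=\int_{-\infty}^{\ln R}\mathbf E\bigl[Y(\ell,\ln X)\,e^{N\Psi(\ell,\ln X)};\,X>0\bigr]d\ell,\qquad
\Pi^-=O\Bigl(e^{-N/2}\int_{-\infty}^{\ln R}e^{N\Psi(\ell,0)}d\ell\Bigr),$$
*where*
$$Y(\ell,k)=O\Bigl(\frac{(\sigma^{-1}+1-\tau_\ell)^{1/4}}{(\sigma^{-1}+u_{\ell+k}-1)^{1/2}}\Bigr).\tag{2.2.5}$$
*If $\sigma(1-\tau_\ell)\to\infty$ and $\sigma(u_{\ell+k}-1)\to\infty$, then*
$$Y(\ell,k)\sim\frac{[(1-\tau_\ell)(1-r\tau_\ell)]^{1/4}}{4\pi(u_{\ell+k}-1)^{1/2}}.\tag{2.2.6}$$

**Proof of Proposition 2.2.4.** For $\Pi$, substitute $x=e^\ell$ and use Lemmas 2.2.2 and 2.2.3.

The term $\Pi^-$ occurs only if $r<0$. Then $\Lambda(\ell+\ln|X|)\le\Lambda(\ell)$ and $\Pr(X<0)\le2e^{-\pi^2N/8}$. Since $|U|\le1/2$, we also have $1/|A(-e^\ell)|=O(e^{N/2-N\Sigma(\ell)/2})$. The bound follows because $\pi^2/8>1$. ∎

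In each case below, the bounds that we use for $\Psi$ also show that $\Pi^-$ is negligible, and we do not mention it again.

### 2.3. Asymptotic formula for $\mathsf P(n,p)$

To control the arc, we use the following bound, valid for $R=te^{-t}$, $c\le t\le1$ and $0\le\theta\le\pi$:
$$U(R)-\operatorname{Re}U(Re^{i\theta})\ge c\min\bigl\{\theta^2/(1-t),\ \theta^{3/2}\bigr\}.\tag{2.3.1}$$
Indeed, the left side is $\sum_k(k^{k-2}R^k/k!)(1-\cos k\theta)$. Each term with $k\le\min\{\pi/\theta,(1-t)^{-2}\}$ is at least $ck^{-1/2}\theta^2$, and the other terms are nonnegative.

*Case $\lambda\to-\infty$.* If $\gamma\to0$, the graph is a forest with probability tending to $1$, and (i) is clear. So let $\gamma\ge c$. Put $\varepsilon=1-g$, so that $N\varepsilon^3\to\infty$. Take $R=ge^{-g}$, and set
$$\mathcal M=e^{NU(R)/2}R^{-n}=e^{n(1+g/2-\ln g)}.$$
On the arc $|1-T|\ge\varepsilon$, so $A\sim e^{NU/2}[(1-T)(1-rT)]^{-1/4}$. For $\theta=z\sqrt{\varepsilon/n}$ with $z$ fixed, we have $1-T\sim\varepsilon$ and
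$$\tfrac N2\bigl[U(Re^{i\theta})-U(R)\bigr]-in\theta=-z^2/2+O(N\theta^3\varepsilon^{-3})=-z^2/2+o(1).$$
By (2.3.1) and dominated convergence,
$$\Gamma\sim(2\pi n)^{-1/2}\bigl(\varepsilon/(1-rg)\bigr)^{1/4}\mathcal M.$$

On the cut write $\ell=\ln R-d$. By (2.2.2), and since $\Sigma(\ell)\ge\Sigma(\ln R)-gd$,
$$e^{N\Psi(\ell,k)}\le\mathcal M\,e^{Nk-N\varepsilon d}.$$
Also $Y=O(\sigma^{1/2}(\varepsilon+\sqrt d)^{1/4})$, and $\mathbf E[X^N;X>0]=O(1)$ by (2.1.2). Therefore
$$\Pi=O\bigl(\sigma^{1/2}\varepsilon^{1/4}(N\varepsilon)^{-1}\mathcal M\bigr)=O\bigl((N\varepsilon^3)^{-1/3}\,\Gamma\bigr)=o(\Gamma).$$
Lemma 2.1.1 now gives (i).

*Case $\lambda=O(1)$.* Take $R=e^{-1}$ and write $y=\exp(-1-\zeta/2\sigma^2)$. The cut corresponds to $\zeta=t\ge0$, and the arc to $\zeta=-it$ with $0\le t\le 2\pi\sigma^2$.

For bounded $\zeta$ we have $\omega^2=\zeta+o(1)$ and
$$U=\tfrac32+\ln y+\tfrac13(1-T)^3+O(\sigma^{-4}).$$
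Since $n-N/2=(g-1)\sigma^3$, (2.2.3) becomes
$$A(y)y^{-n}\sim e^{N/4+n}(\pi\sigma)^{1/4}(1-\rho)^{-1/4}e^{\lambda\zeta/2}\sqrt{H(\zeta)}.$$

We may pass to the limit under both integrals. On the arc, (2.3.1) gives $|A(y)y^{-n}|=O(\sigma^{1/4}e^{N/4+n-ct^{3/2}})$. On the cut, put $d=t/2\sigma^2$. Then $\Sigma(\ell)-3/2-\ell\ge c\min(d^{3/2},d)$, and so, by (2.2.2),
$$N\Psi(\ell,k)\le Nk+N/4+n+O(t)-c\min(t^{3/2},\sigma t).$$
Together with $Y=O(\sigma^{1/4}(1+t)^{1/8})$ and (2.1.2), this gives an integrable majorant.

Hence $a_n$ equals
$$e^{N/4+n}(\pi\sigma)^{1/4}(1-\rho)^{-1/4}(2\pi\sigma^2)^{-1}$$
times the integral in (1.6), up to an additive $o(1)$ in that integral. Since
$$n(\ln g-1-g/2)+N/4+n=-\lambda^3/6+o(1),$$
Lemma 2.1.1 gives (ii) with $F(\lambda)+o(1)$ in place of $F(\lambda)$.

It remains to see that $F>0$. It is nonincreasing, because $\mathsf P(n,p)$ is nonincreasing in $p$. As $\lambda\to\infty$, the first part of the integral in (1.6) has a positive integrand and tends to infinity, while the second part stays bounded. So $F$ is positive everywhere, and (ii) follows.

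*Case $\lambda\to\infty$.* Take $R=e^{-1}$. Until the last step, $u,v,\tau,K,W,\dots$ are computed with $(g,r)$ in place of $(\gamma,\rho)$. Put $\ell_0=\ln\tau-\tau$ and $k_0=\ln\cosh v$. By (1.3), $\tau_{\ell_0}=\tau$ and $u_{\ell_0+k_0}=u$.

Define $L$ on $[0,\infty)$ by $L(\ln\cosh t)=t^2/2$. At $k=\ln\cosh t$,
$$L'=t\coth t,\qquad L''=\frac{(\sinh t\cosh t-t)\cosh t}{\sinh^3t}.$$
So $L'(0)=1$, $L''(0)=2/3$, $L''\ge c$, and $L''$, $L'''$ are bounded.

If $r>0$, the function $\tilde\Psi=\Psi(\ell,k)-L(k)/r$ is concave on $\{\ell\le-1,\ k\ge0\}$. At $(\ell_0,k_0)$ its $\ell$-derivative is $u-\tau/2-g/2=0$. Its $k$-derivative is $-j$, where
$$j=L'(k_0)/r-u=(1/r-u)^+,\qquad jk_0=0.$$
So this point is its maximum. If $r\le0$, then likewise $\ell_0$ maximises $\Psi(\ell,0)$. In both cases the maximum value is
$$\Psi^*=\tfrac g2(1-\nu-\ell_0).\tag{2.3.2}$$

Let $Y_0$ be the right side of (2.2.6) at $(\ell_0,k_0)$, and put
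$$D_1=\frac u{u-1},\qquad D_2=\frac\tau{2(1-\tau)},\qquad D=D_1+D_2=\frac{g-u\tau}{2(u-1)(1-\tau)}.$$
We shall show that
$$a_n\sim Y_0\sqrt{\frac{2\pi}{ND}}\;W_n\,e^{N\Psi^*}=\frac{K\,W_n}{\sqrt{2\pi n}}\,e^{N\Psi^*},\tag{2.3.3}$$
where $W_n\sim W$ outside the second window. By (2.3.1), the arc satisfies
$$\Gamma=O\bigl(\sigma^{-7/4}e^{N\Psi(-1,0)}\bigr).\tag{2.3.4}$$

**(a)** Suppose $\varepsilon=g-1\to0$. Then $k_0=0$, $u-1\sim1-\tau\sim\varepsilon/3$, and $N\varepsilon^3\to\infty$. Put $\ell=\ell_0+z\sqrt{\varepsilon/N}$ and $k=\ln X$. For fixed $z$ and $\xi$, both $\ell-\ell_0$ and $k$ are $o(\varepsilon^2)$. So $Y\sim Y_0\asymp\varepsilon^{-1/4}$, $D\sim9/(2\varepsilon)$, and
$$N(\Psi-\Psi^*)\to\rho\xi^2/2-9z^2/4.$$

For a majorant, bound $\Lambda$ by its tangent at $\ell_0$. Since $\Sigma$ is convex, with $\Sigma''\asymp1/\varepsilon$ for $|z|\le1$,
$$N(\Psi-\Psi^*)\le Nuk-\tfrac N2\bigl[\Sigma(\ell)-\Sigma(\ell_0)-\tau(\ell-\ell_0)\bigr]\le ur^+\xi^2/2-c\min(z^2,|z|).$$
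Here $ur^+\le1-c$. Next, $1-\tau_\ell=O(\varepsilon(1+|z|))$. Also $u_{\ell+k}-1\ge c\varepsilon$ unless $|z|+|\xi|\ge c(N\varepsilon^3)^{1/2}$, while $\sigma^{1/2}\le\varepsilon^{-1/2}(N\varepsilon^3)^{1/6}$ in any case. So (2.2.5) gives $Y=O(Y_0(1+|z|+|\xi|)^2)$.

Dominated convergence shows that $\Pi$ is asymptotic to the expression in (2.3.3), with $W_n=(1-ru)^{-1/2}$. By (2.3.4), $\Gamma/\Pi=O((N\varepsilon^3)^{-1/12})\to0$.

In the remaining cases $g\ge1+c$, so that $u\ge1+c$ and $\tau\le1-c$. Then $\Psi(-1,0)\le\Psi^*-c$, and $\Gamma$ is negligible. The second and third derivatives of $\Lambda$ and $\Sigma$ are bounded in fixed neighbourhoods of $\ell_0+k_0$ and $\ell_0$. Recall also that $Y=O(N^{1/6})$ and $u=O(\ln^2n)$.

**(b)** Suppose $g\ge1+c$ and $r\le0$. Then $k=\ln X\le0$, so
$$\Psi(\ell,k)\le\Psi(\ell,0)\le\Psi^*-(\ell-\ell_0)^2/2.$$
With $\ell=\ell_0+z/\sqrt N$, we may therefore restrict to $|z|,|\xi|\le N^{1/10}$. There $Y\sim Y_0$ and
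$$N(\Psi-\Psi^*)=-Dz^2/2+ru\xi^2/2+o(1).$$
This gives (2.3.3) with $W_n=(1-ru)^{-1/2}$ again.

**(c)** Suppose $g\ge1+c$ and $r>0$. Using $k=\ln X$ as a variable of integration,
$$\Pi=\sqrt{\frac{2N}{\pi r}}\int_0^\infty\!\!\int_{-\infty}^{-1}Y(\ell,k)\,e^{N\tilde\Psi(\ell,k)}\,d\ell\,\frac{dk}{\sqrt{1-e^{-2k}}}.$$
Let $d$ be the distance from $(\ell,k)$ to $(\ell_0,k_0)$. Near that point $\Lambda''\le-1$ and $L''\ge c$. So, by concavity, $\tilde\Psi\le\Psi^*-c\min(d^2,d)$ everywhere, and we may restrict to $d\le N^{-2/5}$.

In this region $Y\sim Y_0$. With $\delta=\ell-\ell_0$ and $\delta'=k-k_0$,
$$N(\tilde\Psi-\Psi^*)=-Nj\delta'-\tfrac N2\bigl[D_1(\delta+\delta')^2+D_2\delta^2+L''(k_0)\delta'^2/r\bigr]+o(1).$$
Integrate over $\delta$, and note that $D_1D_2/D=\chi$. With $h=\chi+L''(k_0)/r$, we obtain (2.3.3) with
$$W_n=\sqrt{\frac{2N}{\pi r}}\int_0^\infty\exp\Bigl[-Nj(k-k_0)-\frac{Nh}2(k-k_0)^2\Bigr]\frac{dk}{\sqrt{1-e^{-2k}}}.\tag{2.3.5}$$

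Near $\gamma_*$ we have $j\asymp\gamma_*-\gamma$ on the left and $k_0\asymp\gamma-\gamma_*$ on the right, as long as $|\gamma-\gamma_*|\gg1/n$. There are three possibilities.

If $\sqrt n(\gamma-\gamma_*)\to-\infty$, then $k_0=0$ and $j\sqrt N\to\infty$. So $W_n\sim(rj)^{-1/2}=(1-ru)^{-1/2}=W$.

If $\sqrt n(\gamma-\gamma_*)\to\infty$, then $j=0$ and $k_0\sqrt N\to\infty$. Since $1-e^{-2k_0}=\mu^2$, we get $W_n\sim2(rh\mu^2)^{-1/2}$. This equals $W$, because $\mu^2L''(k_0)=1-ru(1-\mu^2)$.

Finally, let $\gamma=\gamma_*(1+\theta n^{-1/2})$. We expand instead about the point obtained by setting $v=0$ in the last two equations of (1.3). It lies within $O(N^{-1/2})$ of the maximum. So (2.3.2), (2.3.3) and (2.3.5) hold with these values, with $k_0=0$, and with $j=1/r-u$ now of either sign. On this branch
$$\frac{du}{d\gamma}=\frac{u(1-\tau)}{\gamma-u\tau},$$
so $j=-(a_*\gamma_*\theta+o(1))n^{-1/2}$. Also $h\to4\gamma_*b_*$. The substitution $k=x^2/(2\sqrt n)$ gives
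$$W_n\sim\frac{n^{1/4}}{\sqrt{\pi\rho\gamma_*}}\int_{-\infty}^\infty e^{a_*\theta x^2-b_*x^4}dx.\tag{2.3.6}$$

It remains to return from $(g,r)$ to $(\gamma,\rho)$. By (2.3.2),
$$n(\ln g-1-g/2)+N\Psi^*=n\phi(g,r).$$
Since $\Psi^*$ is a maximum, $\partial_g\Psi^*=-\ell_0/2$ and $\partial_r\Psi^*=u^2\mu^2/2$. Hence
$$\partial_\gamma\phi=\frac\nu\gamma-\frac12,\qquad\partial_\rho\phi=\frac{u^2\mu^2}\gamma.\tag{2.3.7}$$
The equation $L'(k_0)=\max(\rho u,1)$ shows that $k_0$ is a nondecreasing Lipschitz function of $\rho u$. By (1.3), $u$, $\tau$ and $\mu^2$ are then Lipschitz in $(\gamma,\rho)$, with constants polynomial in $\gamma$. So (2.1.1) gives
$$n\phi(g,r)=n\phi(\gamma,\rho)+\frac{3-\rho^2}4\Bigl(\gamma\nu-\frac{\gamma^2}2\Bigr)-\frac{\rho(1-\rho^2)}4u^2\mu^2+o(1).$$
These two correction terms and the last two terms in the exponent of (2.1.4) add up to $\psi$. The factors $K$ and $W$ change by $1+o(1)$. In the second window the same computation applies to $\phi_0$. This proves (iii) and (iv). ∎

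### 2.4. Dense systems

The *planted law* $\Pr^*$ is the law on pairs (system, solution $x$) that is proportional to the probability of the system. In either model,
$$\Pr(S_n>0)=\mathbf ES_n\cdot\mathbf E^*2^{-\kappa(G)}.\tag{2.4.1}$$
For $G(n,p)$, given $x$, the edges are independent under $\Pr^*$. Their probabilities are
$$\frac{p(1-\hat p)}{1-p\hat p}\quad(x_i=x_j),\qquad\frac{p\hat p}{1-p(1-\hat p)}\quad(x_i\ne x_j).\tag{2.4.2}$$

If $\hat p<1$, both probabilities lie in $[cp,p]$. If $\hat p=1$, the number $k$ of ones in $x$ has weight $\binom nk$ times a nonincreasing function of $|k-n/2|$. So $n/3\le k\le2n/3$ with probability tending to $1$, and $G$ is a random bipartite graph with these sides and edge probability $p$.

In both cases, given such an $x$, the usual union bound over cuts shows that $G$ is disconnected with probability $O(n^{-3})$ when $np\ge\ln^2n$. Now (2.4.1) gives (v). The formula for $\mathbf ES_n$ is a sum over $x$. This completes the proof of Theorem 1.1. ∎

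## 3. Solvability probability: $G(n,m)$

Let $\mathcal E$ be the number of edges of $G(n,p)$ *conditioned on* $S_n>0$. Then
$$\mathsf Q(n,m)=\frac{\mathsf P(n,p)\Pr(\mathcal E=m)}{\mathrm{bin}(m,p)}.\tag{3.1}$$
So we need a local limit theorem for $\mathcal E$. Theorem 1.1 supplies a limit law, and a smoothing lemma makes it local. Bollobás and Riordan [4] used such a two-step scheme for connected hypergraphs.

**Lemma 3.1.** *Fix $\gamma_0>0$. For $\gamma_0\le\gamma=O(\ln^2n)$ and $|t|\le\pi$,*
$$|\mathbf Ee^{it\mathcal E}|\le e^{-cn\gamma t^2}+O(1/n),$$
*where $c$ depends only on $\gamma_0$ and $\hat p$.*

**Proof of Lemma 3.1.** A sum of independent Bernoulli variables with variance $V$ has characteristic function at most $e^{-V(1-\cos t)}$ in modulus. So it suffices to find a conditioning under which, outside an event of probability $O(1/n)$, $\mathcal E$ is a constant plus such a sum with $V\ge cn\gamma$. Let $\gamma_1$ be a large constant.

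*Let $\gamma\le\gamma_1$.* Let $V_0$ be the set of vertices in components of size at most $2$, and let $l=|V_0|$. The function $\Pr(S_n>0\mid G)$ is decreasing in $G$. As in [18], we use Harris's inequality, by which decreasing functions of independent variables are positively correlated. It shows that conditioning on solvability does not increase the probability of having fewer than $cn$ isolated vertices. By Chebyshev's inequality, $l\ge cn$ with probability $1-O(1/n)$.

Condition on $V_0$ and on the system outside it. The graph on $V_0$ is a random matching, and a matching with $k$ edges has weight $(p/q)^k$. The generating polynomial of the matchings of a graph has only real zeros [12]. So $k$ is distributed as a sum of independent Bernoulli variables.

The ratio of consecutive probabilities of $k$ is
$$\frac{p\,(l-2k)(l-2k-1)}{2q\,(k+1)}.$$
At the mode, $k\asymp l-2k\asymp n$, and within $\sqrt n$ of the mode the ratio is $1+O(n^{-1/2})$. So every value has probability $O(n^{-1/2})$, and the variance is at least $cn$.

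*Let $\gamma>\gamma_1$.* Choose a uniformly random solution $x$. The resulting law has density proportional to $2^{-\kappa(G)}$ with respect to $\Pr^*$. This density is at most $2^n$.

We choose, as a function of $x$, disjoint sets $V_1,\dots,V_4$ of size $\lfloor n/6\rfloor$ such that the probabilities (2.4.2) are of order $p$ on $V_1\times V_2$, $V_2\times V_3$, $V_3\times V_4$ and $V_1\times V_4$. If $\hat p<1$, any sets will do. If $\hat p=1$, it is enough that $x$ has between $n/3$ and $2n/3$ ones. The number $k$ of ones has weight $\binom nkq^{-k(n-k)}$, so this fails with $\Pr^*$-probability $O(2^ne^{-cn\gamma})$.

With the same bound on the failure probability, for $i=1,2,3$ there is an edge between any third of $V_i$ and any third of $V_{i+1}$. For large $\gamma_1$, both failure probabilities are $O(1/n)$ even after multiplication by $2^n$.

Let $G'$ be $G$ without its edges in $V_1\times V_4$. Some component of $G'$ contains a third of $V_1$. Otherwise the components could be split into two groups, each containing a third of $V_1$. One group contains half of $V_2$ and sends no edge to the other, a contradiction. This component then contains more than two thirds of $V_2$, hence of $V_3$, hence of $V_4$.

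So at least $cn^2$ pairs of $V_1\times V_4$ lie inside one component of $G'$. Condition on $x$ and on all other pairs. Then $\kappa(G)$ is determined, so the remaining pairs are edges independently, with the probabilities (2.4.2). Their sum has variance at least $cn^2p=cn\gamma$. ∎

**Proof of Theorem 1.2.** Put $\Phi=\phi+\gamma/2$. By (2.3.7), $\gamma\Phi'=\nu$.

For $\gamma>1$ we have $\Phi=\ln\gamma-\ell_0-\nu$, where $\ell_0=\ln\tau-\tau$. So $s^2=1-\nu-\gamma\,d\ell_0/d\gamma$. Differentiating (1.3) gives
$$d\ell_0=-\eta\,du,\qquad d\tau=\frac{\tau\,d\ell_0}{1-\tau},$$
and (1.7) follows. Formula (1.7) shows that $\nu'$ is continuous except at $\gamma_*$, where it has finite one-sided limits, and that it tends to $(1+\rho^+)/4$ at infinity.

Let $\gamma_0\le\gamma=O(\ln^2n)$ and $\sqrt n|\gamma-\gamma_*|\to\infty$. Fix a real $z$ and put $t=z/\sqrt{n\gamma}$. Then $\mathbf Ee^{t\mathcal E}$ is the factor by which $q^{-\binom n2}\mathsf P(n,p)$ changes when $p/q$ is multiplied by $e^t$. This change takes $\gamma$ to $\gamma e^t(1+O(p|t|))$.

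Under it, $\mathsf P(n,p)e^{-n\phi}$ changes by a factor $1+o(1)$, by Theorem 1.1(i)–(iii). For part (ii) we use the continuity of $F$, and that $\phi'=O(n^{-2/3})$ in the critical window. The factor $q^{-\binom n2}e^{-n\gamma/2}$ also changes by $1+o(1)$. Therefore
$$\ln\mathbf Ee^{t\mathcal E}=n[\Phi(\gamma e^t)-\Phi(\gamma)]+o(1)=n\nu t+\nu'(\gamma)z^2/2+o(1).$$

Pointwise convergence of moment generating functions to a finite limit on $\mathbb R$ implies convergence in distribution [6]. So $(\mathcal E-n\nu)/\sqrt{n\gamma}$ is asymptotically normal with variance $\nu'(\gamma)$. Applying this for fixed $\gamma$ and comparing with Lemma 3.1 gives $\nu'\ge c$. Thus $\nu$ increases strictly from $0$ to $\infty$, and the hypothesis of (i) is equivalent to the one just used, apart from the lower bound on $\gamma$.

Now apply Fourier inversion. Lemma 3.1 justifies dominated convergence, since $1/n=o((n\gamma)^{-1/2})$. For $m=n\nu(\gamma)$ we get
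$$\Pr(\mathcal E=m)\sim\frac1{s\sqrt{2\pi n}}.$$
With (3.1), this proves (i) for $m\ge cn$. If $m=o(n)$, both sides of (1.8) tend to $1$.

For (ii), take $\gamma=\gamma_*$ and $t=z/\sqrt n$. By Theorem 1.1(iv), the same computation gives
$$\mathbf E\exp\Bigl(z\,\frac{\mathcal E-n\nu(\gamma_*)}{\sqrt n}\Bigr)\to e^{s^2z^2/2}\,\mathbf Ee^{za_*\Xi^2},$$
where $s=s(\gamma_*-)$ and $\Xi$ has density proportional to $e^{-b_*x^4}$. So the limit law is that of $s\xi+a_*\Xi^2$, with independent summands. By Fourier inversion again, $\sqrt n\Pr(\mathcal E=m)$ is asymptotic to its density at $\theta$. This is (ii).

For (iii) we use (2.4.1). When $\hat p=1$, the solution $x$ is balanced with probability tending to $1$, as in Section 2.4. Given $x$, the planted graph has the law (2.4.2) conditioned on having $m$ edges, for any $p\in(0,1)$.

If $m$ is the largest possible number of edges, the graph is connected. Otherwise choose $p$ so that the expected number of edges under (2.4.2) is $m$. Then $np\ge\ln^2n$. An integer mean of a sum of independent Bernoulli variables is its mode [7], so the conditioning event has probability at least $n^{-2}$. Hence the graph is disconnected with probability $O(1/n)$, and (iii) follows. ∎

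**Note.** For $1<\gamma<\gamma_*$, (1.4) and (2.3.7) give $\phi'=-(u-\tau)^2/\gamma^2$. Near $\gamma=1$ this is $-\frac49(\gamma-1)^2+O((\gamma-1)^3)$, which gives the expansion in Note 2.

In the setting of Note 3, the equation $\nu(\gamma)=m/n$ then gives $\gamma=1+\varepsilon+\frac89\varepsilon^2+O(\varepsilon^3)$. Consequently
$$n[\phi(\gamma)-\phi(1+\varepsilon)]\to-32x/81,\qquad s\sqrt{2\pi n}\;\mathrm{bin}(m,p)\to e^{-16x/81}.$$
Now (1.8) gives the limit stated there.

## 4. $2$-colorability: the number of bipartite graphs

For $\hat p=1$ we have $v=0$, and there is no second transition. The number $\mathrm{Bip}(n,m)$ of bipartite graphs on $[n]$ with $m$ edges equals $\binom{\binom n2}m\mathsf Q(n,m)$.

For $2m/n\le1+O(n^{-1/3})$, Theorem 1.2 gives $\mathsf Q(n,m)\sim\mathsf P(n,2m/n^2)$, which is covered by Theorem 1.1(i)–(ii). The remaining range is as follows.

**Corollary 4.1.** *Suppose that $(m-n/2)n^{-2/3}\to\infty$ and $m=O(n\ln^2n)$. Define $\tau<1<u$ and $\gamma$ by*
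$$\tau e^{-\tau}=ue^{-u},\qquad\gamma=2u-\tau,\qquad\frac{u^2-\tau^2/2}{\gamma}=\frac mn,$$
*and let $s^2=1-\dfrac mn+\dfrac{\gamma(u-1)(1-\tau)}{\gamma-u\tau}$. Then*
$$\mathrm{Bip}(n,m)\sim\frac{(1-\tau)^{3/4}(1+\tau)^{1/4}\,e^{-\gamma m/2n}}{2s\sqrt{2\pi n(1+u)(1-u\tau/\gamma)}}\Bigl(\frac n{e\gamma}\Bigr)^m\Bigl(\frac{\gamma e^\tau}\tau\Bigr)^n.$$
*For $n\ln^2n\le m\le n^2/4$,*
$$\mathrm{Bip}(n,m)\sim\frac12\sum_k\binom nk\binom{k(n-k)}m.$$

**Proof of Corollary 4.1.** By (1.8), $\mathrm{Bip}(n,m)\sim\mathsf P(n,p)\big/\bigl(s\sqrt{2\pi n}\,p^mq^{\binom n2-m}\bigr)$. Insert Theorem 1.1(iii) with $\rho=-1$, together with
$$q^{\binom n2-m}\sim\exp\bigl(-n\gamma/2+\gamma/2-\gamma^2/4+\gamma m/n\bigr).$$
The second statement is Theorem 1.2(iii). ∎

## Appendix

**Proof of Lemma 2.2.1.** Substituting $t=T+h$ in (2.1.5) gives
$$J=\sqrt{\frac N{2\pi}}\int e^{Nf(h)}dh,\qquad f(h)=T(e^h-1-h)-\frac{h^2}2=\frac{(T-1)h^2}2+TE(h),$$
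where
$$E(h)=\frac{h^3}2\int_0^1(1-t)^2e^{th}dt.$$
Write $T=a+ib$ and $\vartheta=\arg T$. By Cauchy's theorem, the contour may be any path that starts horizontally at $-\infty$ and ends horizontally at $+\infty$, at a height where $\vartheta+\operatorname{Im}h\in[\pi/2,3\pi/2]$.

If $a\le0$, take the real line. On it $\operatorname{Re}f\le-h^2/2$.

If $a>0$, then $0\le\vartheta<\pi/2$ and $|T|\le\pi/2$. We use three pieces.

1. *The negative real axis.* Here $E(h)\le-c\min(|h|^3,h^2)$, so
$$\operatorname{Re}f\le-c\bigl[(1-a)h^2+\min(|h|^3,h^2)\bigr].$$

2. *The ray $\arg h=\pi/5$, up to the height $\operatorname{Im}h=3\pi/4-\vartheta$.* Here $\arg((T-1)h^2)\in[0.9\pi,1.4\pi]$, and $\arg(Th^3e^{th})\in[0.6\pi,1.35\pi]$ for $0\le t\le1$. Since $|T|+|1-T|\ge1$ and $h$ is bounded,
$$\operatorname{Re}f\le-c\bigl(|1-T||h|^2+|h|^3\bigr).\tag{A.1}$$

3. *The horizontal half-line from there.* On it $\operatorname{Re}(Te^h)<0$, so $\operatorname{Re}f'\le-\operatorname{Re}h$. It starts at a point with $|h|\ge\pi/4$, so $\operatorname{Re}f\le-c|h|^2$.

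In all cases $\operatorname{Re}f\le-c\min(|h|^3,|h|^2)$. Therefore $J=O(N^{1/6})$.

Now let $|y|\le1$. We may assume that $T$ converges. If the limit is not $1$, its real part is below $1$, and $\operatorname{Re}f\le-c|h|^2$ on the whole contour. Putting $h=z/\sqrt N$, dominated convergence gives $J\sim(1-T)^{-1/2}\sim J_0$.

Suppose $T\to1$, and fix a small $\delta>0$. Replace $[-\delta,0]$ by the arc $h=-\delta e^{i\varphi}$, $0\le\varphi\le\pi/12$, followed by the radius to $0$. On the arc $f=h^3/6+O(\delta^4)+o(1)$, so $\operatorname{Re}f\le-c$. On the radius $\arg((T-1)h^2)\in[2\pi/3,7\pi/6]$ and $\operatorname{Re}(TE(h))\le-c|h|^3$. So (A.1) holds there too.

If $\omega\to\infty$, put $h=z(N|1-T|)^{-1/2}$. By (A.1) and dominated convergence, $J\sim(1-T)^{-1/2}\sim J_0$.

If $\omega$ converges, put $h=z/\sigma$ and then $z=\omega+t$. We get
$$J\sim\sqrt{\frac\sigma\pi}\int e^{-\omega z^2+z^3/3}dz=\sqrt{\frac\sigma\pi}\,e^{-2\omega^3/3}\int_{-\infty}^{\infty e^{i\pi/3}}e^{t^3/3-\omega^2t}dt=J_0.$$
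The last step uses the contour representations of $\mathrm{Ai}$ and $\mathrm{Bi}$, by which the last integral equals $\pi H(\omega^2)$. ∎

**Proof of Lemma 2.2.2.** Let $\ell>-1$. Since $\operatorname{Re}T\le1$, we have $\operatorname{Re}U(e^\ell)\le U(e^{-1})+\ell+1=\Lambda(\ell)$. So the bound follows from Lemma 2.2.1.

Let $\ell\le-1$ and $u=u_\ell$. The difference of the two boundary values of $M$ at $e^\ell$ is $2iI(e^\ell)$. By Cauchy's theorem it is the integral (2.1.5) along a path from $+\infty-i\pi/2$ to $+\infty+i\pi/2$. Substituting $t=u+h$,
$$2iI(e^\ell)=e^{N\Lambda(\ell)}\sqrt{\frac N{2\pi}}\int e^{Nf(h)}dh,\qquad f(h)=\frac{(u-1)h^2}2+uE(h).$$

Take the rays $\arg h=\pm\pi/3$ up to $|\operatorname{Im}h|=\pi/2$, continued horizontally. On the rays $h^3=-|h|^3$ and $\cos(t\operatorname{Im}h)\ge0$ for $0\le t\le1$. So
$$\operatorname{Re}f\le-\tfrac14(u-1)|h|^2-cu|h|^3.$$
On the horizontal parts $\operatorname{Re}f'=-u-\operatorname{Re}h$, so they contribute $O(e^{-cNu})$ to the integral. This proves the bound.

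If $\sigma(u-1)\to\infty$, put $h=z(N(u-1))^{-1/2}$. For fixed $z$,
$$NuE(h)=O\bigl(uN^{-1/2}(u-1)^{-3/2}\bigr)\to0.$$
Dominated convergence and $\int e^{z^2/2}dz=i\sqrt{2\pi}$ give the asymptotic formula. ∎
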